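\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Decay rates for the Vlasov--Navier--Stokes system]{Decay exponents and a logarithmic mass condition for the Vlasov--Navier--Stokes system on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For data of any size, we prove that the modulated energy of a periodic two-dimensional Vlasov--Navier--Stokes flow is $O(t^{-12\pi/\mu})$, where $\mu$ is an explicit reduced mass. The decay is faster than any power unless a positive mass of particles concentrates in exponentially small discs. On the unit torus, the distribution function converges to a monokinetic travelling wave whenever the particle mass is less than $12\pi$. The convergence is exponential, with a nearly optimal rate, if the mass times the \emph{logarithm} of the size of the data is small. The exponent $12\pi/\mu$ and the mass threshold are optimal among solutions with an external force that is asymptotically negligible compared with the viscous force. The algebraic estimates extend to inhomogeneous fluids with vacuum.
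\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the return to equilibrium of a spray in the torus $\T^2=(\R/L\mathbb Z)^2$. The distribution function $f(t,x,v)\ge0$ of the particles, the fluid velocity $u$ and the pressure $P$ obey
\begin{equation}\label{VNS}
\left\{\begin{aligned}
&f_t+v\cdot\nabla_xf+\div_v((u-v)f)=0,\\
&u_t+u\cdot\nabla u+\nabla P-\Delta u=F:=j_f-n_fu,\\
&\div u=0,
\end{aligned}\right.
\end{equation}
where $n_f:=\int_{\R^2}f\,dv$ and $j_f:=\int_{\R^2}vf\,dv$. We take data such that
\begin{equation}\label{data}
u_0\in L^2,\quad \div u_0=0,\quad 0\le f_0\not\equiv0,\quad (1+|v|)^qf_0\in L^\infty_{x,v}\ \hbox{ for some }q>4.
\end{equation}
They generate a unique global finite-energy weak solution \cite{BDGM,HMMM}. The particle mass and the mean velocity of the mixture,
$$M:=\int n_f\,dx,\qquad u_\infty:=\frac1{L^2+M}\int(u+j_f)\,dx,$$
are conserved. The modulated energy of Choi and Kwon \cite{CK} can be written as
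\begin{equation}\label{H}
\cH:=\min_{z\in\R^2}\Big(\frac12\int|u-z|^2dx+\frac12\iint|v-z|^2f\,dxdv\Big),
\end{equation}
the minimum being attained at $z=u_\infty$. With $\cH_0:=\cH(0)$, it satisfies
\begin{equation}\label{balance}
\cH(t)+\int_0^t\cD\,d\tau=\cH_0,\qquad \cD:=\|\nabla u\|_{L^2}^2+\iint|u-v|^2f\,dxdv.
\end{equation}

Choi and Kwon obtained exponential decay of $\cH$ under an a priori bound on $n_f$. Han-Kwan, Moussa and Moyano \cite{HMM} proved that bound when $\cH_0$ is small. Other perturbative results cover fluids with vacuum \cite{LSZ} and distributions that are measures in $v$ \cite{BEH,Le}. To our knowledge, the best results for large periodic data are due to Danchin and Shou \cite{DS}. They proved that $\cH(t)=O(t^{-c/M})$ for all data, with an unspecified constant $c$ depending on the torus. They also proved exponential convergence to a monokinetic travelling wave when $\|f_0\|_{L^\infty}$ is small. The threshold produced by their proof is at most $e^{-C\cH_0}$.

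Our aim is to improve both results of \cite{DS}, and to determine how far the first can be pushed by arguments that tolerate a small error in the fluid equation. We do not settle whether every solution of \eqref{VNS} decays exponentially; see Remark \ref{open}.

\medbreak\noindent{\bf Notation.}
We write $\langle\cdot\rangle$ for the average, $|x-y|$ for the distance on $\T^2$, and $W_1$ for the Wasserstein distance of order one. We set $S_0:=\iint f_0\log_+f_0\,dxdv$. The space $\mathcal V$ consists of the mean-free, divergence-free fields in $H^1(\T^2)$. The relation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$.

\section{Main results}

\subsection{The homogeneous case}

Define the reduced mass $\mu\in[M/2,M)$ and the collapsing mass $m_*\in[0,M]$ by
\begin{equation}\label{mu}
\frac1\mu:=\frac1M+\frac1{\max(M,L^2)},\qquad
m_*:=\sup_{\gamma>0}\ \limsup_{t\to\infty}\ \sup_{x\in\T^2}\int_{|y-x|<e^{-\gamma t}}n_f(t,y)\,dy.
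\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{data}. There is a constant $C$, depending only on $L$, $M$ and upper bounds for $\cH_0$ and $S_0$, such that
\begin{equation}\label{alg}
\cH(t)\le C\cH_0\,(1+t)^{-12\pi/\mu}\quad\hbox{for all }t\ge0.
\end{equation}
Moreover, $\cH(t)=O(t^{-\beta})$ for every $\beta<12\pi/m_*$, and for every $\beta$ if $m_*=0$.

If $\min(\mu,m_*)<6\pi$, there is a measure $n_\infty$ on $\T^2$ such that
\begin{equation}\label{profile}
\mathcal W(t):=W_1\big(f(t),\,n_\infty(\cdot-tu_\infty)\otimes\delta_{v=u_\infty}\big)\longrightarrow0\quad\hbox{as }t\to\infty.
\end{equation}
If $\mu<6\pi$, then $\mathcal W(t)\le C(1+t)^{1-6\pi/\mu}$.
\end{theorem}

The condition $\mu<6\pi$ holds on every torus if $M\le6\pi$. On the unit torus it is equivalent to $M<12\pi$. It puts no restriction on the energy or on $\|f_0\|_{L^\infty}$. For comparison, the entropy argument of \cite{DS}, run with the best constant in the scalar Trudinger--Moser inequality, leads to the exponent $4\pi/M$.

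Our second result concerns exponential convergence. Set
$$K_0:=\|(1+|v-u_\infty|)^qf_0\|_{L^\infty_{x,v}},\qquad \Lambda:=2+\cH_0+K_0,\qquad \kappa:=\max\Big(1,\frac L{2\pi}\Big).$$

\begin{theorem}\label{thm2}
Assume \eqref{data}. There are $c,C_1>0$, depending only on $L$ and $q$, such that if
\begin{equation}\label{small}
M\log\Lambda\le c\quad(\hbox{case }L\le2\pi),\qquad M\le\Lambda^{-1/c}\quad(\hbox{case }L>2\pi),
\end{equation}
then for all $t\ge0$,
\begin{equation}\label{exp}
\|n_f(t)\|_{L^\infty}\le\Lambda^{C_1},\qquad \cH(t)\le\cH_0e^{-2\lambda t},\qquad \lambda:=\big(\kappa+C_1\sqrt{M\log(\Lambda/M)}\big)^{-2}.
\end{equation}
Furthermore, $n_\infty\in L^\infty$, and for $t\ge2$,
\begin{multline}\label{exp2}
\mathcal W(t)+\|n_f(t)-n_\infty(\cdot-tu_\infty)\|_{\dot H^{-1}}+\|u(t)-u_\infty\|_{H^2}\\
+\|(u_t+u\cdot\nabla u)(t)\|_{L^2}+\|\nabla P(t)\|_{L^2}\le Ce^{-\lambda t},
\end{multline}
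where $C$ depends on the data.
\end{theorem}

Since $M\lesssim\|f_0\|_{L^\infty}^{1-2/q}K_0^{2/q}$, this covers small $\|f_0\|_{L^\infty}$, the regime of \cite[Theorem 2.2]{DS}. On the usual tori $L=1$ and $L=2\pi$, both $\|f_0\|_{L^\infty}$ and $\cH_0$ may now be exponentially large in $1/M$.

As $M\log\Lambda\to0$, the rate $2\lambda$ tends to $2\min(1,4\pi^2/L^2)$, which is optimal. Indeed, $\cH=\cH_0e^{-2t}$ if $u_0=0$ and $f_0$ is an even function of $v$ alone, while the lowest Stokes mode has rate $8\pi^2/L^2$. The logarithm in \eqref{small} is also of the right order for \eqref{exp}; see Remark \ref{logsharp}.

To discuss the optimality of Theorem \ref{thm1}, we call \emph{asymptotic solution} a smooth solution, compactly supported in $v$, of \eqref{VNS} with $F$ replaced by $F+g$, where
\begin{equation}\label{g}
\langle g\rangle=0,\qquad \|g(t)\|_{\dot H^{-1}}\le\min(\eta,C_0t^{-1/2})\,\|\nabla u(t)\|_{L^2}
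\end{equation}
for some $\eta\le1/2$ and $C_0>0$. Note that $\|\nabla u\|_{L^2}$ is the $\dot H^{-1}$ norm of the viscous force.

\begin{theorem}\label{thm3}
Theorem \ref{thm1} holds for asymptotic solutions, with $C$ depending also on $C_0$. Conversely, for all $L,M>0$ and $\eta\in(0,1/2]$, there is an asymptotic solution of mass $M$ such that
$$\cH(t)\simeq(1+t)^{-12\pi/\mu}.$$
If $\mu\ge6\pi$, this solution does not satisfy \eqref{profile} for any measure $n_\infty$.
\end{theorem}

\begin{remark}\label{open}
The force $g$ is needed in our construction, so exponential decay for all solutions of \eqref{VNS} is neither proved nor disproved here. Theorem \ref{thm3} shows that any improvement of the exponent in \eqref{alg} must use a property that is destroyed by forces satisfying \eqref{g}.
\end{remark}

Let us describe the proofs. In dimension two, the drag coefficient of a cloud of radius $\eps$ is about $4\pi/\log(1/\eps)$. The decay rate is therefore governed by how fast particles can concentrate. The bound $f\le e^{2t}\|f_0\|_{L^\infty}$ allows $\eps=e^{-t}$. Such a cloud, however, has too large a velocity dispersion to stay together. A two-particle virial estimate shows that, at most times, little mass is concentrated below the scale $e^{-2t/3}$. A weighted Poincar\'e inequality with the exact leading constant then yields \eqref{alg}. For Theorem \ref{thm3}, we compress one or two clouds at this speed with a rotating saddle flow.

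For Theorem \ref{thm2}, we wait until a time of order $\log\Lambda$. Up to that time, particle velocities decay almost like $e^{-t}$ if $L\le 2\pi$, which nearly cancels the growth of $f$ in its moments. The Brinkman force is then small enough to start the Lipschitz bootstrap of \cite{HMM}. The idea of splitting time in this way comes from \cite{DS}. What is new is that all bounds are polynomial in $\Lambda$.

\subsection{The inhomogeneous case}

We now replace the fluid equations by
\begin{equation}\label{INS}
\rho_t+\div(\rho u)=0,\qquad(\rho u)_t+\div(\rho u\otimes u)+\nabla P-\Delta u=F,\qquad\div u=0.
\end{equation}
Let $R:=\int\rho_0\,dx>0$. Define $\cH$ by \eqref{H} with $\rho\,dx$ in the first integral, and let $u_\infty$ be the minimizer.

\begin{theorem}\label{thm4}
Let $f_0\in L^1_{x,v}\cap L^\infty_{x,v}$. Let $(f,\rho,u)$ be a finite-energy weak solution of the Vlasov equation coupled with \eqref{INS}, with $0\le\rho\le\rho^*$. Assume that both masses and the total momentum are conserved, and that $\cH(t)+\int_s^t\cD\,d\tau\le\cH(s)$ for $s=0$ and a.e.\ $s>0$, and all $t\ge s$. Then the conclusions of Theorem \ref{thm1} hold with $R$ in place of $L^2$ in \eqref{mu}, and with $C$ depending also on $R$ and $\rho^*$.
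\end{theorem}

\section{The homogeneous case}

We first recall some standard facts. Since $u\in L^2_{loc}(\R_+;H^1)$, the theory of DiPerna and Lions \cite{DL} provides a flow for $\dot X=V$, $\dot V=u(t,X)-V$. It maps the measure $f_0\,dxdv$ to $f(t)\,dxdv$, and
\begin{equation}\label{flow}
f(t,X(t),V(t))=e^{2t}f_0\quad\hbox{a.e.},\qquad\hbox{whence}\quad\iint f\log_+(e^{-2t}f)\,dxdv=S_0.
\end{equation}
Optimizing $n_f\le\pi r^2\|f\|_{L^\infty}+r^{-2}\int|v-u_\infty|^2f\,dv$ in $r$, and using H\"older's inequality, gives
\begin{equation}\label{basic}
\|n_f\|_{L^2}^2\le8\pi e^{2t}\|f_0\|_{L^\infty}\cH,\qquad \|F\|_{L^{4/3}}^2\le\|n_f\|_{L^2}\cD,\qquad\|F\|_{L^1}^2\le M\cD.
\end{equation}
In particular $F\in L^2_{loc}(\R_+;H^{-1})$. One may thus test the fluid equation with $u$ and differentiate $|V|^2$ along the flow, so \eqref{balance} does hold for weak solutions.

\subsection{Algebraic decay for arbitrary data}\label{sec:alg}

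We treat weak and asymptotic solutions together. In both cases,
\begin{equation}\label{diss}
\cH'\le-\big(1-\min(\tfrac12,C_0t^{-1/2})\big)\cD,\qquad\hbox{so}\quad\cH\le\cH_0\quad\hbox{and}\quad\int_0^\infty\cD\,dt\le2\cH_0.
\end{equation}
Constants in this subsection have the dependence stated in Theorems \ref{thm1} and \ref{thm3}.

\begin{prop}\label{coerc}
There is a set $E\subset[1,\infty)$ of measure at most $C$ such that for $t\in[1,\infty)\setminus E$,
$$2\cH(t)\le\Big(\frac{\Gamma(t)}{4\pi}+C\sqrt t\Big)\cD(t),$$
where
$$\Gamma(t):=\min\Big\{\frac{2\mu t}3,\ \sup_x\int\min\Big(\log\frac L{|x-y|},\frac{2t}3\Big)n_f(t,y)\,dy\Big\}.$$
\end{prop}

\begin{proof}
Let $k\ge1$ be an integer. For $t\in[k,k+1)$, set
$$A:=e^{2k+2+\sqrt k},\quad\ell:=Le^{-2k/3-\sqrt k}<L/5,\quad n^A:=\int f\,\mathbf 1_{f\le A}\,dv,\quad\Psi:=\log_+\frac\ell{|\cdot|}*n^A.$$
Since $\log_+(\ell/|x|)=\int_0^\ell\mathbf 1_{|x|<r}\,dr/r$, Lemma \ref{virial} yields
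$$\int_k^{k+1}\!\!\int\Psi\,n^A\,dxdt\le CA^{1/2}\ell^{3/2}\le Ce^{-\sqrt k}.$$
The set $E_k$ of times in $[k,k+1)$ at which $\int\Psi n^Adx>k^{-1/2}$ or $\cD=\infty$ therefore has measure at most $C\sqrt k\,e^{-\sqrt k}$. Take $E:=\bigcup_kE_k$.

Fix $t\in[k,k+1)\setminus E$, and split the particles by setting
$$\sigma:=n^A\,\mathbf 1_{\Psi\le1},\qquad h:=f-f\,\mathbf 1_{f\le A}\mathbf 1_{\Psi\le1}.$$
Thus $n_f=\sigma+\int h\,dv$. Where $f>A$, we have $\log(e^{-2t}f)>\sqrt k$. Hence \eqref{flow} and Markov's inequality give
\begin{equation}\label{badmass}
\iint h\,dxdv\le(S_0+1)k^{-1/2}.
\end{equation}

Let $w:=u-\langle u\rangle$, and let $z$ be its mean for the measure $(1+\sigma)dx$. On $\{\sigma>0\}$ we have $\log_+(\ell/|\cdot|)*\sigma\le\Psi\le1$, so Lemma \ref{poincare} applies with $\rho=1$. Since $\log(L/\ell)\le2t/3+\sqrt t$ and $\Gamma(t)\le Ct$, it gives
\begin{equation}\label{good}
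\int|w-z|^2(1+\sigma)\,dx\le\Big(\frac{\Gamma(t)}{4\pi}+C\sqrt t\Big)\|\nabla u\|_{L^2}^2.
\end{equation}
Jensen's inequality and Lemma \ref{entropy}, applied to $f$, imply that
\begin{equation}\label{z}
|z|^2\le L^{-2}\int|w|^2(1+n_f)\,dx\le Ct\|\nabla u\|_{L^2}^2.
\end{equation}
Applying Lemma \ref{entropy} to $h$ and using \eqref{badmass}, we deduce that
\begin{equation}\label{bad}
\iint|w-z|^2h\,dxdv\le C\sqrt t\,\|\nabla u\|_{L^2}^2.
\end{equation}
Finally, use $\langle u\rangle+z$ as a competitor in \eqref{H}. By Minkowski's inequality,
$$\sqrt{2\cH}\le\Big(\iint|v-u|^2f\,dxdv\Big)^{1/2}+\Big(\int|w-z|^2(1+n_f)\,dx\Big)^{1/2}.$$
The result follows from \eqref{good}, \eqref{bad} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and of the first part of Theorem \ref{thm3}]
By \eqref{diss}, Proposition \ref{coerc} and the bound $\Gamma(t)\le2\mu t/3$, we have
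$$\cH'\le-\mathbf 1_{t\notin E}\Big(\frac{12\pi}{\mu t}-\frac C{t^{3/2}}\Big)\cH\qquad\hbox{for }t\ge1.$$
As $|E|\le C$, integration gives \eqref{alg}.

Next, for $\gamma>0$,
$$\Gamma(t)\le\frac{2t}3\sup_x\int_{|y-x|<e^{-\gamma t}}n_f(t,y)\,dy+M(\gamma t+\log_+L).$$
Letting $t\to\infty$ and then $\gamma\to0$, we get $\limsup\Gamma(t)/t\le2m_*/3$. If $\beta<12\pi/m_*$, it follows that $\cH'\le-\beta t^{-1}\mathbf 1_{t\notin E}\cH$ for large $t$. Hence $\cH=O(t^{-\beta})$.

If $\min(\mu,m_*)<6\pi$, then $\sqrt\cH$ is integrable. Since $\iint|V(t)-u_\infty|f_0\,dxdv\le\sqrt{2M\cH(t)}$, the position $X(t)-tu_\infty$ has a limit $X_\infty$ for $f_0$-almost every particle. Let $n_\infty$ be the image of $f_0\,dxdv$ under $X_\infty$. Coupling $(X(t),V(t))$ with $(X_\infty+tu_\infty,u_\infty)$ gives
\begin{equation}\label{W}
\mathcal W(t)\le\sqrt{2M\cH(t)}+\int_t^\infty\sqrt{2M\cH}\,d\tau,
\end{equation}
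which proves the remaining assertions.
\end{proof}

\subsection{Exponential decay in the case of small mass}

By Galilean invariance, we may assume that $u_\infty=0$. Then $\|u\|_{L^2}^2\le2\cH$. Unless otherwise stated, constants in this subsection depend only on $L$ and $q$.

\begin{lemma}\label{parab}
Let $I=[s,s']$ with $0\le s<s'\le s+2$, and let $I':=I\cap[s+1,\infty)$. Set $h:=\sqrt{\cH(s)}$ and $Y:=h+\|F\|_{L^2(I;L^4)}$. Then
\begin{align}
\|u\|_{L^1(I;L^\infty)}&\le Ch\big(1+h+\sup\nolimits_I\|n_f\|_{L^2}^{1/2}\big),\label{p1}\\
\|u\|_{L^\infty(I';H^1)}+\|u\|_{L^2(I';H^2)}&\le C\big(h+\|F\|_{L^2(I;L^2)}\big),\label{p2}\\
\|\nabla u\|_{L^1(I';L^\infty)}&\le C(Y+Y^2).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{balance}, $\int_I\cD\le h^2$ and $\|u\|_{L^2(I;H^1)}\le Ch$. Let $\mathbb P$ be the Leray projector. For $1<p<\infty$ and $0<t\le2$, the operators $e^{t\Delta}\mathbb P$ and $\nabla e^{t\Delta}\mathbb P$ map $L^p$ to $L^\infty$ with norms at most $Ct^{-1/p}$ and $Ct^{-1/2-1/p}$.

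Apply Duhamel's formula from time $s$, with $p=2$ for the datum and $p=4/3$ for the source $F-u\cdot\nabla u$. Since $\|u\cdot\nabla u\|_{L^{4/3}}\le C\|u\|_{H^1}^2$, Inequality \eqref{basic} gives \eqref{p1}.

If $s'>s+1$, choose $s_1\in[s,s+1]$ with $\|\nabla u(s_1)\|_{L^2}\le h$. When $F\in L^2(I;L^2)$, the two-dimensional Navier--Stokes theory shows that $u$ is a strong solution on $[s_1,s']$. On $\T^2$ we have $\int(u\cdot\nabla u)\cdot\Delta u\,dx=0$, so
$$\frac d{dt}\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2\le\|F\|_{L^2}^2.$$
This proves \eqref{p2}, even on $[s_1,s']$. For \eqref{p3}, apply Duhamel's formula from $s_1$ with $p=4$, and use $\|u\cdot\nabla u\|_{L^4}\le C\|u\|_{H^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{basic}, \eqref{p1} and Lemma \ref{moments}, $n_f$ and $j_f$ are bounded on bounded time intervals. Thus $\nabla u\in L^1_{loc}([1,\infty);L^\infty)$ by \eqref{p3}. For a constant $A\ge3$, set
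$$T_1:=A\log\Lambda,\qquad T:=\sup\Big\{t\ge T_1:\ \int_{T_1}^t\|\nabla u\|_{L^\infty}d\tau\le\frac1{10}\Big\}>T_1.$$
We shall choose $A$ first and $c$ afterwards. Dependence on $A$ is indicated by a subscript. Both cases of \eqref{small} imply $M\log\Lambda\le c$, so we may assume that $M\le1$.

\medbreak\noindent{\bf Step 1: Bounds on the moments.}
Suppose that $\cH(t)\le\cH_0e^{-2\lambda t}$ on $[0,T)$ for some $\lambda\in[0,1]$. This is true for $\lambda=0$. By \eqref{basic}, $\|n_f(t)\|_{L^2}^{1/2}\le C\Lambda^{1/2}e^{(1-\lambda)t/2}$. Summing \eqref{p1} over unit intervals, we obtain
$$a:=\int_0^{T_1}e^\tau\|u\|_{L^\infty}d\tau\le C\Lambda T_1e^{\frac32(1-\lambda)T_1}.$$
Lemma \ref{moments} with $t_*=T_1$ then gives, on $[0,T)$,
\begin{equation}\label{N}
\|n_f\|_{L^\infty}\le N:=C\Lambda^4T_1^3e^{\frac92(1-\lambda)T_1},\qquad\|j_f\|_{L^\infty}\le N(1+b),
\end{equation}
with $b$ as in that lemma. By \eqref{p1} and the bound on $n_f$, we have $b\le C\Lambda N^{1/2}$. Hence
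\begin{equation}\label{N'}
|F|\le N'(1+|u|)\ \hbox{ on }[0,T),\qquad N':=C\Lambda^7T_1^5e^{7(1-\lambda)T_1}.
\end{equation}

\medbreak\noindent{\bf Step 2: Decay of the modulated energy.}
With $\lambda=0$, \eqref{N} gives $\|n_f\|_{L^\infty}\le\Lambda^{C_A}$ on $[0,T)$. By \eqref{logtrace}, the field $w=u-\langle u\rangle$ thus satisfies
$$\int n_f|w|^2dx\le\delta^2\|\nabla u\|_{L^2}^2,\qquad\delta:=C_A\sqrt{M\log(\Lambda/M)}.$$
For fixed $A$, we can ensure $\delta\le1/400$ by taking $c$ small. Use $z=\langle u\rangle$ in \eqref{H}. The Minkowski and Poincar\'e inequalities give
$$\sqrt{2\cH}\le\Big(\|w\|_{L^2}^2+\iint|v-u|^2f\,dxdv\Big)^{1/2}+\delta\|\nabla u\|_{L^2}\le(\kappa+\delta)\sqrt\cD.$$
Therefore $\cH(t)\le\cH_0e^{-2\lambda t}$ on $[0,T)$, with $\lambda:=(\kappa+\delta)^{-2}\ge(\kappa+1)^{-2}$. From now on we use Step 1 with this value of $\lambda$.

\medbreak\noindent{\bf Step 3: Closing the bootstrap.}
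Let $s_i:=T_1-1+i$ for the integers $i\ge0$ such that $s_i+1<T$. Apply Lemma \ref{parab} on $I_i:=[s_i,\min(s_i+2,T)]$, where $h_i\le\Lambda^{1/2}e^{-\lambda s_i}$. By interpolation, \eqref{basic} and \eqref{N'},
$$\|F\|_{L^2(I_i;L^4)}\le\|F\|_{L^2(I_i;L^1)}^{1/8}\|F\|_{L^2(I_i;L^7)}^{7/8}\le C(M^{1/2}h_i)^{1/8}N'(1+h_i).$$
Consequently,
$$\Sigma:=\sum_iY_i\le C\Lambda e^{-\lambda T_1}+CM^{1/16}\Lambda^8T_1^5e^{(7(1-\lambda)-\lambda/8)T_1}.$$

If $L\le2\pi$, then $\lambda\ge1-2\delta\ge0.995$, so $7(1-\lambda)-\lambda/8\le-1/12$. Hence $\Sigma\le C\Lambda^{8-A/20}$, which is as small as we wish for large $A$.

If $L>2\pi$, then \eqref{small} gives
$$\Sigma\le C\Lambda^{1-A/(\kappa+1)^2}+C\Lambda^{8+8A-1/(16c)}.$$
This is small if $A$ is large and then $c$ is small.

In both cases, since $\Lambda\ge2$, we can choose $A$ and $c$ in terms of $L$ and $q$ so that
$$\int_{T_1}^T\|\nabla u\|_{L^\infty}dt\le C(\Sigma+\Sigma^2)\le\frac1{20}.$$
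Thus $T=\infty$, and \eqref{exp} is proved.

\medbreak\noindent{\bf Step 4: Convergence in stronger norms.}
Constants may now depend on the data. By Lemma \ref{moments}, $n_f$, $j_f$ and $\Pi:=\int v\otimes v\,f\,dv$ are uniformly bounded. It follows that
$$\|j_f\|_{L^2}+\|\Pi\|_{L^2}+\|F\|_{L^2}\lesssim\sqrt\cH.$$
The first two terms of \eqref{exp2} are then controlled by \eqref{W} and by $\partial_tn_f=-\div j_f$. The limit $n_\infty$ inherits the bound on $n_f$.

On $I'=[s+1,s+2]$, \eqref{p2} and the fluid equation give $\|u_t\|_{L^2(I';L^2)}\lesssim\sqrt{\cH(s)}$. The Vlasov equation yields
$$F_t=-\div\Pi-F+u\div j_f-n_fu_t,\qquad u\div j_f=\div(u\otimes j_f)-j_f\cdot\nabla u.$$
Hence $\|F_t\|_{L^2(I';H^{-1})}\lesssim\sqrt{\cH(s)}$. Taking difference quotients in time in the fluid equation, we get
$$\frac d{dt}\|u_t\|_{L^2}^2\lesssim(1+\|\nabla u\|_{L^\infty})\|u_t\|_{L^2}^2+\|F_t\|_{H^{-1}}^2.$$
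Apply Gr\"onwall's lemma from a time in $I'$ at which $\|u_t\|_{L^2}^2$ does not exceed its average. This gives $\|u_t(s+2)\|_{L^2}\lesssim e^{-\lambda s}$. Finally, the Stokes estimate and Agmon's inequality imply that
$$\|u\|_{H^2}+\|\nabla P\|_{L^2}\lesssim\|(u,u_t,F)\|_{L^2}+\|u\|_{L^2}^{1/2}\|u\|_{H^2}^{1/2}\|\nabla u\|_{L^2}.$$
Young's inequality and \eqref{p2} complete the proof of \eqref{exp2}.
\end{proof}

\subsection{Construction of slowly decaying asymptotic solutions}

We prove the second part of Theorem \ref{thm3}. We work on $[t_0,\infty)$ with $t_0$ large, and set
$$\eps(t):=e^{-2t/3+\sqrt t},\qquad\omega(t):=e^{t/3-2\sqrt t},\qquad\hbox{so that}\quad\eps^2\omega=e^{-t},\quad\eps\omega^2=e^{-3\sqrt t}.$$
Let $\chi$ be smooth and radial, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Write $\nabla^\perp=(\partial_2,-\partial_1)$.

\medbreak\noindent{\bf Step 1: A contracting trap.}
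We use the classical stability of a rotating saddle, which goes back to Brouwer (see \cite{KL}). Identify $\R^2$ with $\mathbb C$, and define the trace-free matrix $B(t)$ by
$$B(t)\xi:=\tfrac12\omega^2e^{2is}\bar\xi,\qquad s:=\int_{t_0}^t\omega\,d\tau.$$
Let $\ddot\xi+\dot\xi=B\xi$, and write $\xi=\eps e^{is}y(s)$. Because $\eps^2\omega=e^{-t}$, the friction term cancels, and
$$y_{ss}+2iy_s-y-\tfrac12\bar y=-\frac{\ddot\eps+\dot\eps}{\eps\omega^2}\,y.$$
The left-hand side is a real system with characteristic polynomial $(p^2+\frac12)(p^2+\frac32)$, so it generates a bounded group. The coefficient on the right is $O(\omega^{-2})$, and $\int\omega^{-2}ds=\int\omega^{-1}dt<\infty$. By Gr\"onwall's lemma, $(y,y_s)$ is bounded by a constant times its initial value. Hence, if $(\xi,\dot\xi)(t_0)$ lies in a small enough ball $\mathcal B$ centred at $0$, then
\begin{equation}\label{trap}
|\xi|\le\eps,\qquad|\dot\xi|\le\eps\omega\qquad\hbox{for all }t\ge t_0.
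\end{equation}

Let $\psi$ be the quadratic form with $\nabla^\perp\psi=Bx$, and set $Z:=\nabla^\perp(\chi(x/\eps)\psi)$. Then $Z=Bx$ on $B(0,\eps)$, and
\begin{equation}\label{Z}
\|Z\|_{L^\infty}+\|\nabla Z\|_{L^2}+\|Z_t\|_{L^2}\lesssim\eps\omega^2+\eps^2\omega^3\lesssim e^{-3\sqrt t}.
\end{equation}

\medbreak\noindent{\bf Step 2: A truncated Stokeslet.}
With $r_0:=L/10$, define
\begin{align*}
W&:=\frac1{4\pi}\nabla^\perp\Big[\chi\Big(\frac x{r_0}\Big)\,x_2\Big(\log\frac1\eps-\Big(1-\chi\Big(\frac x\eps\Big)\Big)\log\frac{|x|}\eps\Big)\Big],\\
p&:=\chi\Big(\frac x{r_0}\Big)\Big(1-\chi\Big(\frac x\eps\Big)\Big)\frac{x_1}{2\pi|x|^2}.
\end{align*}
On $B(0,\eps)$ we have $W=\frac1{4\pi}\log(1/\eps)\,e_1$. For $2\eps\le|x|\le r_0$, the pair $(W+e_1/4\pi,p)$ is the fundamental solution of the Stokes system with force $e_1\delta_0$. By scaling and the divergence theorem,
\begin{equation}\label{stokeslet}
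-\Delta W+\nabla p=\eps^{-2}\Phi_1(x/\eps)+\Phi_2(x),\qquad\int\Phi_1\,dx=e_1.
\end{equation}
Here $\Phi_1$ and $\Phi_2$ are smooth and independent of $\eps$, and $\Phi_1$ is supported in $B(0,2)$. Moreover,
\begin{equation}\label{Wbounds}
\|W\|_{L^4}+\|W_t\|_{L^2}\lesssim1,\qquad\|\nabla W\|_{L^2}^2\simeq\log(1/\eps)\simeq t.
\end{equation}

\medbreak\noindent{\bf Step 3: The solution.}
If $M\le L^2$, we use one cloud, labelled $+$, and set $m:=M$ and $\theta:=M/L^2$. If $M>L^2$, we use two clouds, labelled $\pm$, and set $m:=M/2$ and $\theta:=0$. In both cases $\mu=m/(1+\theta)$. Define the speed $U$ and the drag $Q$ by
$$\Big(1+\frac m{4\pi}\log\frac1\eps\Big)\dot U=-(1+\theta)U,\qquad U(t_0)=1,\qquad Q:=-m\dot U.$$
Then $\dot U/U=-6\pi/(\mu t)+O(t^{-3/2})$, so
\begin{equation}\label{U}
U\simeq t^{-6\pi/\mu},\qquad Q\simeq U/t,\qquad|\dot Q|\lesssim Q.
\end{equation}
Let $c_\pm:=\pm(\int_{t_0}^tU\,d\tau,\,L/4)$. Summing over the clouds, set
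$$u:=-\theta Ue_1+\sum u_\pm,\qquad u_\pm:=(\pm QW+Z)(t,x-c_\pm),\qquad P:=\sum\pm Q\,p(t,x-c_\pm).$$
The fields $u_\pm$ are mean-free and have disjoint supports. By the choice of $U$,
$$u=\ddot c_\pm+\dot c_\pm+B(x-c_\pm)\quad\hbox{on }B(c_\pm,\eps).$$
So, as long as a particle stays in this disc, $\xi=X-c_\pm$ solves the equation of Step 1.

At time $t_0$, give each cloud a smooth distribution of mass $m$ that is even and supported in $\mathcal B$ in the variables $(\xi,\dot\xi)$. Let $f$ solve the Vlasov equation with velocity $u$. Then \eqref{trap} holds for all particles. By linearity, the mean velocity of each cloud is $\dot c_\pm$. The total momentum therefore vanishes at all times, so $u_\infty=0$ and $\cH\simeq U^2\simeq t^{-12\pi/\mu}$. The density $n_\pm$ of each cloud is supported in $B(c_\pm,\eps)$, and
$$n_\pm\lesssim e^{2t}(\eps\omega)^2=\eps^{-2}.$$

\medbreak\noindent{\bf Step 4: The size of the force.}
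Set $g:=u_t+u\cdot\nabla u+\nabla P-\Delta u-F$. Its integral is the derivative of the total momentum, hence zero. By \eqref{Z}, \eqref{Wbounds} and \eqref{U}, the quantity
$$u_t+u\cdot\nabla u=-\theta\dot Ue_1+\sum\Big[(\partial_t+\dot c_\pm\cdot\nabla)u_\pm+\div\big(u_\pm\otimes(u-\dot c_\pm)\big)\Big]$$
is $O(Q)$ in $H^{-1}$. So are $Q\Phi_2$ and $\Delta Z$.

On each cloud, $v-u=\pm(Q/m)e_1+\dot\xi-B\xi$. The last two terms contribute $O(e^{-3\sqrt t})n_\pm$ to $F$. By \eqref{logtrace} in its scalar form, or by a direct computation of the logarithmic energy, a function bounded by $\eps^{-2}$ on a disc of radius $\eps$ has $H^{-1}$ norm $O(\sqrt{\log(1/\eps)})$. This contribution is thus $O(Q)$ in $H^{-1}$.

In view of \eqref{stokeslet}, the remaining terms of $g$ are
$$\pm Q\Big[\eps^{-2}\Phi_1\Big(\frac{x-c_\pm}\eps\Big)-\frac{n_\pm}m\,e_1\Big].$$
The bracket has zero integral, is supported in $B(c_\pm,2\eps)$, and has $L^2$ norm $O(\eps^{-1})$. By Poincar\'e's inequality on that disc, it is $O(1)$ in $H^{-1}$.

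Altogether, $\|g\|_{\dot H^{-1}}\lesssim Q$, whereas $\|\nabla u\|_{L^2}\simeq Q\sqrt t$ for large $t$. Taking a large enough time as the new origin gives \eqref{g}. If $\mu\ge6\pi$, then $\int^\infty U\,dt=\infty$. The clouds then travel around the torus forever, and $n_f(t)$ has no weak limit. Theorem \ref{thm3} is proved.\qed

\begin{remark}\label{logsharp}
For $L\le2\pi$, Theorem \ref{thm2} gives in particular $\cH(t)\le\cH_0e^{-t}$. This fails for arbitrarily small masses if $c$ in \eqref{small} is replaced by a large constant. Let $M\le\min(1,L^2)$ and $\eps=e^{-A/M}$. Take $u_0=4\pi W/\log(1/\eps)$, and let $f_0\lesssim M\eps^{-4}$ be a smooth symmetric bump of mass $M$ on $B(0,\eps)\times B(e_1,\eps)$. Then
$$M\log\Lambda\le4A+C,\qquad\cH_0\ge M/8,\qquad\cD(0)\le CM/A+M\eps^2.$$
So $\cH'(0)>-\cH_0$ for a large $A$ independent of $M$.
\end{remark}

\section{The inhomogeneous case}

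We prove Theorem \ref{thm4}. Subsection \ref{sec:alg} uses the fluid equation only through $\div u=0$, the conservation laws and \eqref{diss}. The last now holds in the sense of distributions, which suffices for Gr\"onwall's lemma. Relation \eqref{flow} and Lemmas \ref{entropy} and \ref{virial} are unchanged.

In the proof of Proposition \ref{coerc}, replace the weights $1+\sigma$ and $1+n_f$ by $\rho+\sigma$ and $\rho+n_f$, and $L^{-2}$ by $R^{-1}$ in \eqref{z}. Lemma \ref{poincare} is stated for such weights and needs no lower bound on $\rho$. It gives \eqref{good} with the new value of $\mu$. The rest of the argument is the same.\qed

\appendix

\section{Estimates for the Vlasov equation}

In the first two lemmas we only use the flow, \eqref{flow}, and the bounds $\cH\le\cH_0$ and $\int_0^\infty\cD\,dt\le2\cH_0$. The first is a version, for part of the particles, of the entropy argument of \cite{DS,GJV}.

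\begin{lemma}\label{entropy}
If $0\le h\le f(t)$ and $w\in\mathcal V$, then
$$\iint|w|^2h\,dxdv\le C_L\big(1+\cH_0+S_0+t\|h\|_{L^1}\big)\|\nabla w\|_{L^2}^2.$$
\end{lemma}

\begin{proof}
Let $\|\nabla w\|_{L^2}=1$. Trudinger's inequality \cite{Tr} states that $\int e^{c|w|^2}dx\le C$ for some $c,C>0$ depending only on $L$. Apply the inequality $hy\le h\log h+e^y$ with $y=c|w|^2-|v-u_\infty|^2$, and note that $h\log h\le2th+f\log_+(e^{-2t}f)$. By \eqref{flow},
$$c\iint|w|^2h\,dxdv\le2\cH_0+2t\|h\|_{L^1}+S_0+\pi C.\qedhere$$
\end{proof}

The next lemma rests on a periodic interaction Morawetz identity. Such identities are well known for dispersive equations \cite{CKSTT}, and a kinetic version appears in \cite{Mo}.

\begin{lemma}\label{virial}
Let $A>0$ and $n^A:=\int f\,\mathbf 1_{f\le A}\,dv$. For $s\ge0$ and $0<r\le L/5$,
$$\int_s^{s+1}\!\!\iint_{|x-x'|<r}n^A(t,x)\,n^A(t,x')\,dxdx'dt\le C(L,M,\cH_0)\,A^{1/2}r^{3/2}.$$
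\end{lemma}

\begin{proof}
Let $\zeta:\R\to[0,1]$ be continuous and $L$-periodic, equal to $1$ on $[-r,r]$, with integral at most $4r$ over a period. Let $\varphi$ be the primitive of $\zeta-\langle\zeta\rangle$ vanishing at $0$. It is periodic, and $|\varphi|\le4r$.

Let $z$ be one component of the difference of the positions of two particles. Differentiating $\varphi(z)\dot z$ gives
$$\int_s^{s+1}\zeta(z)\dot z^2dt\le4r\Big(|\dot z(s)|+|\dot z(s+1)|+\int_s^{s+1}\big(L^{-1}\dot z^2+|\ddot z|\big)dt\Big).$$
Integrate with respect to $f_0\otimes f_0$. At each time, the integrals of $\dot z^2$, $|\dot z|$ and $|\ddot z|$ are at most $8M\cH_0$, $M\sqrt{8M\cH_0}$ and $2M^{3/2}\sqrt\cD$. Summing over the two components and writing $f'=f(t,x',v')$, we get
$$\int_s^{s+1}\!\!\int_{|x-x'|<r}|v-v'|^2ff'\,dxdvdx'dv'dt\le Cr.$$
In the integral to be estimated, the pairs with $|v-v'|>\delta$ thus contribute at most $Cr\delta^{-2}$. The other pairs contribute at most $\pi^2MAr^2\delta^2$. Choose $\delta=(Ar)^{-1/4}$.
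\end{proof}

The last lemma uses the change of variables in velocity of \cite{HMM}.

\begin{lemma}\label{moments}
Let $f_0\le K_0(1+|v|)^{-q}$ with $q>4$, and let $t_*\ge0$. Set
$$a:=\int_0^{t_*}e^\tau\|u\|_{L^\infty}d\tau,\qquad b(t):=\int_{t_*}^{\max(t,t_*)}e^{\tau-t}\|u\|_{L^\infty}d\tau.$$
If $t\le t_*$, or if $t>t_*$ and $\int_{t_*}^t\|\nabla u\|_{L^\infty}d\tau\le1/10$, then
$$\Big\|\int(1+|v|)^pf(t)\,dv\Big\|_{L^\infty}\le C_qK_0(1+a)^{2+p}(1+b(t))^p,\qquad p=0,1,2.$$
\end{lemma}

\begin{proof}
For $t\le t_*$ we have $|e^tV(t)-V(0)|\le a$. By \eqref{flow},
\begin{equation}\label{major}
f(t,x,v)\le K_0e^{2t}\big(1+(e^t|v|-a)_+\big)^{-q},
\end{equation}
and it suffices to integrate in $v$.

Let $t>t_*$. Consider the characteristics through $(x,v)$ and $(x,v')$ at time $t$, and let $d:=\sup_{t_*\le s\le t}e^{s-t}|V(s)-V'(s)|$. Then $|X(s)-X'(s)|\le e^{t-s}d$, and the equation for $V$ gives
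$$\big|e^{s-t}(V(s)-V'(s))-(v-v')\big|\le d/10.$$
Hence $d\le\frac{10}9|v-v'|$ and $|V(t_*)-V'(t_*)|\ge\frac89e^{t-t_*}|v-v'|$. The map $v\mapsto V(t_*)$ is therefore Lipschitz and injective, with Jacobian at least $\frac12e^{2(t-t_*)}$. Now
$$f(t,x,v)=e^{2(t-t_*)}f(t_*,X(t_*),V(t_*)),\qquad|v|\le|V(t_*)|+b(t).$$
We conclude by using \eqref{major} at time $t_*$ and changing variables.
\end{proof}

\section{Technical lemmas}

Let $G$ be the mean-free Green matrix of the Stokes system on $\T^2$. It is smooth away from $0$. Near $0$, it differs by a smooth function from the fundamental solution $\frac1{4\pi}(-\log|x|\,{\rm Id}+x\otimes x/|x|^2)$. Hence
\begin{equation}\label{G}
G(x)=\frac1{4\pi}\log\frac L{|x|}\,{\rm Id}+O(1).
\end{equation}
Let $\Phi\in L^p$ with $p>1$, and $w\in\mathcal V$. Testing the equation of $G*\Phi$ with $w$ and with $G*\Phi$ gives
\begin{equation}\label{dual}
\Big|\int\Phi\cdot w\,dx\Big|^2\le\|\nabla w\|_{L^2}^2\iint G(x-y)\Phi(y)\cdot\Phi(x)\,dxdy.
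\end{equation}
We also use Schur's test: for an even kernel $k\ge0$ and a weight $\sigma\ge0$,
\begin{equation}\label{schur}
\iint k(x-y)|\phi(x)||\phi(y)|\sigma(x)\sigma(y)\,dxdy\le\int|\phi|^2(k*\sigma)\,\sigma\,dx.
\end{equation}

Let $0\le n\in L^2$ have mass $M$. For $r\le L$, we have $\log(L/|\cdot|)*n\le M\log(L/r)+Cr\|n\|_{L^2}$. Take $r=LM/(M+\|n\|_{L^2})$ and $\Phi=nw$ in \eqref{dual}. With \eqref{G} and \eqref{schur}, this gives the following variant of \cite[Lemma B.3]{DS}:
\begin{equation}\label{logtrace}
\int n|w|^2dx\le C_LM\log\Big(2+\frac{\|n\|_{L^2}}M\Big)\|\nabla w\|_{L^2}^2,\qquad w\in\mathcal V.
\end{equation}
With the Green function of the Laplacian in place of $G$, the same proof covers mean-free scalar functions $w$.

The reduced mass comes from the next lemma.

\begin{lemma}\label{poincare}
Let $0\le\rho\le\rho^*$ with $R:=\int\rho\,dx>0$, and let $0\le\sigma\in L^2$ with $\int\sigma\,dx\le M$. Let $0<\ell<L$, and assume that $\log_+(\ell/|\cdot|)*\sigma\le1$ on $\{\sigma>0\}$. Set
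$$k_\ell(x):=\log\frac L{\max(|x|,\ell)},\quad\frac1\mu:=\frac1M+\frac1{\max(M,R)},\quad\Gamma_\ell:=\min\Big(\mu\log\frac L\ell,\ \|k_\ell*\sigma\|_{L^\infty}\Big).$$
Let $w\in\mathcal V$, and let $z$ be its mean for the measure $(\rho+\sigma)dx$. Then
$$\Big(\int|w-z|^2(\rho+\sigma)\,dx\Big)^{1/2}\le\Big(\sqrt{\frac{\Gamma_\ell}{4\pi}}+C(L,M,\rho^*)\Big)\|\nabla w\|_{L^2}.$$
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2((\rho+\sigma)dx)$. We claim that every scalar $\phi$ with $\int\phi(\rho+\sigma)\,dx=0$ satisfies
\begin{equation}\label{claim}
J:=\iint k_\ell(x-y)\phi(x)\phi(y)\sigma(x)\sigma(y)\,dxdy\le\Gamma_\ell\|\phi\|^2.
\end{equation}
The bound by $\|k_\ell*\sigma\|_{L^\infty}\|\phi\|^2$ follows from \eqref{schur}. For the other bound, let $a_\pm:=\int\phi_\pm\sigma\,dx$. Since $0\le k_\ell\le\log(L/\ell)$, dropping the negative terms gives
$$J\le(a_+^2+a_-^2)\log(L/\ell).$$
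As $\int\phi\rho\,dx=a_--a_+$, the Cauchy--Schwarz inequality yields
$$\|\phi\|^2\ge\frac{(a_++a_-)^2}M+\frac{(a_+-a_-)^2}{\max(M,R)}\ge\frac{a_+^2+a_-^2}\mu.$$
This proves \eqref{claim}.

Now let $\phi:=w-z$. In \eqref{G}, write $\log(L/|x|)=k_\ell(x)+\log_+(\ell/|x|)$. Apply \eqref{claim} to each component of $\phi$, and \eqref{schur} to the two remaining kernels. We obtain
$$\iint G(x-y)\phi(y)\cdot\phi(x)\,\sigma(x)\sigma(y)\,dxdy\le\Big(\frac{\Gamma_\ell}{4\pi}+C\Big)\|\phi\|^2.$$
Finally, by \eqref{dual} with $\Phi=\sigma\phi$ and by Poincar\'e's inequality,
$$\|\phi\|^2=\int\phi\cdot w\,\sigma\,dx+\int\phi\cdot w\,\rho\,dx\le\Big(\sqrt{\frac{\Gamma_\ell}{4\pi}}+C\Big)\|\phi\|\,\|\nabla w\|_{L^2}.\qedhere$$
\end{proof}

\end{document}
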